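\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On Poisson operators and Dirichlet-Neumann maps for elliptic operators with coefficients of small mean oscillation}
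\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $-\nabla\cdot A\nabla$ be uniformly elliptic in $\R^{d+1}$, with complex coefficients that do not depend on the last variable. For Lipschitz $A$, Maekawa and Miura proved that the Poisson semigroup is analytic in $L^2(\R^d)$ and that the Poisson operator has domain $H^1(\R^d)$ and a bounded $H^\infty$ calculus. We prove this when $A$ merely has small mean oscillation on small cubes. More generally, it suffices that on each small cube $A$ be close in mean to a matrix from one of several structured classes. For real $A$, only the antisymmetric part, or only the off-block entries, need have small mean oscillation. We also determine the domains of the Poisson operator in $H^s(\R^d)$ and of the Dirichlet-Neumann map in $L^2(\R^d)$ under conditions that allow discontinuous coefficients.
\end{abstract}

\section{Introduction}

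This paper deals with the operator
\begin{equation}
\cA=-\nabla\cdot A\nabla,\qquad A=A(x)=\begin{pmatrix}A'&\br_1\\ \br_2^\top&b\end{pmatrix},
\end{equation}
in $\R^{d+1}=\{(x,t)\in\R^d\times\R\}$, $d\ge1$, where $\nabla=(\nabla_x,\partial_t)^\top$ and $A'$ is a $d\times d$ matrix. The entries are complex and measurable, and for some $0<\nu_1\le1\le\nu_2$,
\begin{equation}\label{ell}
\re\langle A(x)\eta,\eta\rangle\ge\nu_1|\eta|^2,\qquad |A(x)\eta|\le\nu_2|\eta|,\qquad \eta\in\C^{d+1}.
\end{equation}
We call $\br_1,\br_2$ the off-block vectors and put $\cA'=-\nabla_x\cdot A'\nabla_x$. Function spaces are over $\R^d$ unless stated otherwise. The following terminology comes from \cite{MM1,MM2}.

\begin{df}
(i) For $f\in H^{1/2}$, let $E_\cA f$ be the solution of $\cA u=0$ in $\R^{d+1}_+$ with $\nabla u\in L^2(\R^{d+1}_+)$ and trace $f$. The operators $E_\cA(t)f=(E_\cA f)(\cdot,t)$ form the \emph{Poisson semigroup}. Its generator is written $-\cP_\cA$, and $\cP_\cA$ is the \emph{Poisson operator}.

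\noindent(ii) The \emph{Dirichlet-Neumann map} is given by $\langle\Lambda_\cA f,g\rangle=\langle A\nabla E_\cA f,\nabla E_\cA g\rangle_{L^2(\R^{d+1}_+)}$.
\end{df}

We write $D_H(T)$ for the domain of $T$ in a space $H$. The basic questions are whether the Poisson semigroup extends to $L^2$ and whether $D_{L^2}(\cP_\cA)=H^1$. They correspond to the Dirichlet and regularity problems with $L^2$ data. Ellipticity alone is not enough: a jump in the antisymmetric part of a real matrix can destroy $L^2$ solvability \cite{KKPT}. Positive answers are known in the following cases.

\medskip
(I) $A$ is constant, Hermitian, or of block type $\br_1=\br_2=0$ \cite{KP,AHLMT,AAM}. (II) $A$ is a small $L^\infty$ perturbation of such a matrix \cite{FJK,AAH,AAAHK,AAM}. (III) $\br_1,\br_2$ are real and divergence free \cite{AMM}; or $\br_1+\br_2$ and $b$ are real and $\nabla_x\cdot\br_j\in L^{d,\infty}+L^\infty$ with small $L^{d,\infty}$ part (a small measure if $d=1$) \cite{MM1}. (IV) $A$ is Lipschitz \cite{MM2}.
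\medskip

On the ball there is a counterpart of (IV) for sufficiently H\"older regular coefficients \cite{AR}. For $VMO$ coefficients, the results of \cite{MMS} concern data of smoothness strictly between $0$ and $1$, so they reach neither $L^2$ nor $H^1$. For real coefficients the Dirichlet and regularity problems are solvable for \emph{some} exponents \cite{HKMP1,HKMP2}, even with antisymmetric part in $BMO$ (see \cite{PPU}), but these exponents need not include $2$.

We show that the uniform closeness in (II) can be replaced by closeness in mean on small cubes, with a comparison matrix that varies from cube to cube. For a cube $Q$, let $\ell(Q)$ be its side length and $f_Q=\fint_Qf$ the mean of $f$.

\begin{df}\label{def.good}
A cube $Q\subset\R^d$ is \emph{$\varepsilon$-good} for $A$ if at least one of the following holds.
\begin{enumerate}
\item[(a)] $\fint_Q|A-A_Q|\le\varepsilon$.
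\item[(b)] $\fint_Q|A-A^*-W|\le\varepsilon$ for some constant real antisymmetric matrix $W$.
\item[(c)] For $j=1,2$,
\begin{equation}\label{divsmall}
\Big|\fint_Q\br_j\cdot\nabla_x\phi\Big|\le\varepsilon\|\nabla_x\phi\|_\infty,\qquad\phi\in C_0^\infty(Q),
\end{equation}
and the first inequality in \eqref{ell} remains true on $Q$ when $(\br_1,\br_2)$ is replaced by $(0,\br_1+\br_2)$ and by $(\br_1+\br_2,0)$. The latter requirement is automatic if $\br_1,\br_2$ are real.
\end{enumerate}
\end{df}

\begin{thm}\label{thm.1}
There is $\varepsilon=\varepsilon(d,\nu_1,\nu_2)>0$ with the following property. Let $A$ satisfy \eqref{ell}, and suppose that for some $R>0$ all cubes with $\ell(Q)\le R$ are $\varepsilon$-good.

\noindent{\rm(i)} The Poisson semigroup extends to a strongly continuous analytic semigroup in $L^2$, $D_{L^2}(\cP_\cA)=H^1$ with equivalent norms, and $1+\cP_\cA$ has a bounded $H^\infty$ calculus in $L^2$.

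\noindent{\rm(ii)} For $s\in[0,1]$ the semigroup restricts to a strongly continuous analytic semigroup in $H^s$, and $1+\cP_\cA$ has a bounded $H^\infty$ calculus in $H^s$.

\noindent{\rm(iii)} If all cubes are $\varepsilon$-good, the semigroup is bounded analytic in $L^2$, $\|\cP_\cA f\|_2\simeq\|\nabla_xf\|_2$, and $\cP_\cA$ itself has a bounded $H^\infty$ calculus in $L^2$.
\end{thm}

For Lipschitz $A$, part (i) is \cite[Theorem 1.2(i)]{MM2}, where the calculus is likewise proved for $1+\cP_\cA$.

\begin{rem}
Condition (a) alone covers every complex elliptic matrix whose mean oscillation tends to zero uniformly as $\ell(Q)\to0$. An example is $A=I+i\sin(\log\log(e+1/|x|))S$, with $S$ any constant real symmetric matrix. Its oscillation in $L^\infty$ is $2|S|$ on every neighbourhood of the origin, so freezing the coefficients does not lead to (II).

For real $A$, condition (b) allows an arbitrary measurable symmetric part. Condition (c) with real $\br_j$ allows arbitrary measurable complex $A'$ and $b$. The inequality \eqref{divsmall} holds if $\fint_Q|\br_j-(\br_j)_Q|\le\varepsilon$, and also if $\int_Q|\nabla_x\cdot\br_j|\le\varepsilon\ell(Q)^{d-1}$. So the theorem contains (I), (II), (IV) and, for real off-block vectors, (III). By \cite{KKPT}, the smallness of $\varepsilon$ cannot be dropped.
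\end{rem}

The second part of the theorem of Maekawa and Miura states that $D_{H^s}(\cP_\cA)=H^{1+s}$ for $s\in[0,1]$. We extend it as follows. Here $C^\alpha$ is the space of bounded H\"older functions.

\begin{thm}\label{thm.2}
Suppose that {\rm(a)} holds for all cubes with $\ell(Q)\le R$, with $\varepsilon$ as in Theorem \ref{thm.1}. Let $s\in[0,1]$, $2<p<\infty$, $p\ge d$, and assume
\begin{equation}\label{divr}
\nabla_x\cdot\br_1=V+\nabla_x\cdot\sigma,\qquad V\in L^p+L^\infty,
\end{equation}
where $\sigma=0$ if $s=1$, and $\sigma\in C^\alpha$ for some $\alpha\in(s,1)$ if $s<1$. Then, with equivalent norms,
\begin{equation}\label{domHs}
D_{H^s}(\cP_\cA)=\{f\in H^1\mid\cA'f\in H^{s-1}\}.
\end{equation}
This space is $H^{1+s}$ if $\nabla_xA'\in L^p+L^\infty$, or if $A'\in C^\alpha$ with $s<\alpha<1$.
\end{thm}

Nothing beyond (a) is required of $b$ and $\br_2$, even when $s=1$. For $d\ge3$, all of \cite[Theorem 1.2]{MM2} thus holds under the scale-critical condition $\nabla_xA\in L^d+L^\infty$. Our last result concerns $\Lambda_\cA$.

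\begin{thm}\label{thm.3}
Suppose that each cube with $\ell(Q)\le R$ satisfies {\rm(a)}, or {\rm(b)} with $W=0$, or $\fint_Q(|\br_1|+|\br_2|)\le\varepsilon$, with $\varepsilon$ as in Theorem \ref{thm.1}. Then $D_{L^2}(\Lambda_\cA)=H^1$ with equivalent norms, and $\{e^{-t\Lambda_\cA}\}_{t\ge0}$ restricts to a strongly continuous analytic semigroup in $H^s$ for $s\in[0,1]$.
\end{thm}

A stronger hypothesis is to be expected here: Mourgoglou \cite{Mo} has shown that the Neumann estimate can fail for real divergence free off-block vectors.

The symbol calculus of \cite{MM2} is not available for our coefficients. We work instead with the first order system of Auscher, Axelsson and McIntosh \cite{AAM}. Its spectral projections are known to be Lipschitz functions of $A\in L^\infty$ \cite{AKM,AAM}. Our first step is a Lipschitz estimate with respect to the $L^m$ norm of the coefficients, for finite $m$ (Theorem \ref{thm.lip}). From it we deduce that Rellich estimates survive local approximation in mean (Theorem \ref{thm.loc}), by a level set argument of the kind introduced by Caffarelli and Peral \cite{CP} and developed by Shen \cite{Sh}. For Theorem \ref{thm.2} we adopt the idea of \cite{MM2} of using a factorization of $\cA'$.

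Section \ref{sec.pre} collects known facts on the first order system. The two results just mentioned are proved in Sections \ref{sec.lip} and \ref{sec.loc}. They are applied to $\cP_\cA$ in Sections \ref{sec.L2} and \ref{sec.Hs}, and the main theorems are concluded in Section \ref{sec.proofs}. Two lemmas are proved in the appendix.

\section{Preliminaries}\label{sec.pre}

We write $F=(F',F_{d+1})$ for vectors in $\C^{d+1}$. Let $\cM$ be the uncentered maximal operator over cubes, and put
\[
\cM_pf=(\cM|f|^p)^{1/p},\qquad \tn{F_t}_p=\Big\|\Big(\int_0^\infty|F_t|^2\frac{\dd t}{t}\Big)^{1/2}\Big\|_p,\qquad \Sigma_\omega=\{z\ne0\mid|\arg z|<\omega\}.
\]
A matrix function is \emph{$K$-elliptic} if it satisfies \eqref{ell} with $\nu_1=1/K$ and $\nu_2=K$. Until the end of Section \ref{sec.loc}, constants depend only on $d$, $K$ and the exponents and auxiliary functions involved. For $K$-elliptic $A$ set
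\[
DF=(-\nabla_xF_{d+1},\nabla_x\cdot F'),\qquad
B=\begin{pmatrix}A'-\br_1\br_2^\top/b&\br_1/b\\-\br_2^\top/b&1/b\end{pmatrix},\qquad T=DB.
\]
The matrix $B$ is again elliptic, and $B(x)$ is a Lipschitz function of $A(x)$. The conormal gradient $F=(\nabla_xu,(A\nabla u)_{d+1})$ satisfies $BF=((A\nabla u)',\partial_tu)$, and $\cA u=0$ becomes $\partial_tF+TF=0$. Let $\cH=\{F\in L^2\mid\operatorname{curl}F'=0\}$, which is the closure of the range of $D$.

The operator $T$ is bisectorial of angle less than some $\omega=\omega(K)<\pi/2$, and $L^2=\cH\oplus\ker T$ \cite{AAM}. For $g$ bounded and holomorphic on $\Sigma_\omega\cup(-\Sigma_\omega)$, we define $g(T)$ on $\cH$ by the functional calculus and as $0$ on $\ker T$. We write $\psi\in\Psi$ if in addition $|\psi(z)|\le C\min(|z|,|z|^{-1})^c$ for some $c>0$. The indicator functions of $\pm\Sigma_\omega$ give projections $\chi^\pm=\chi_A^\pm$ with ranges $\cH^\pm=\cH_A^\pm$. On all of $L^2$ we put
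\[
\sR_t=(1+t^2T^2)^{-1},\qquad\sS_t=tT\sR_t .
\]

\begin{prop}[\cite{AKM,AAM,HM,HMP,AS}]\label{prop.calc}
There is $q_0=q_0(d,K)>2$ such that the following hold for $p\in[q_0',q_0]$, $\psi\in\Psi$ and $n\ge0$.

\noindent{\rm(i)} $\|g(T)F\|_p\le C\|g\|_\infty\|F\|_p$.

\noindent{\rm(ii)} $\tn{\psi(tT)F}_p\le C\|F\|_p$, \ $\|\int_0^\infty\psi(tT)F_t\frac{\dd t}{t}\|_2\le C\tn{F_t}_2$, \ and \ $\tn{\sS_tF_t}_p\le C\tn{F_t}_p$.

\noindent{\rm(iii)} For measurable $G,G'\subset\R^d$, the operators $1_G\sR_t1_{G'}$ and $1_G\sS_t1_{G'}$ have norm at most $C(1+\operatorname{dist}(G,G')/t)^{-n}$ in $L^p$.

\noindent{\rm(iv)} $\|(\chi^+_{A_1}-\chi^+_{A_2})F\|_2\le C\|A_1-A_2\|_\infty\|F\|_2$ for $F\in\cH$ and $K$-elliptic $A_1,A_2$.
\end{prop}

The $H^\infty$ calculus and the $R$-bisectoriality of $T$ for $p$ near $2$ are stated in \cite[Section 6]{AS}. They give (i), and (ii) by general theory \cite[Chapters 9 and 10]{HNVW}. Part (iii) follows by interpolation from the case $p=2$ \cite{AKM,AAM2}, after decreasing $q_0$. The uniformity of the constants is discussed in Appendix \ref{app.unif}.

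\begin{prop}[{\cite[Theorem 2.3]{AAM}, \cite{AMM}}]\label{prop.sol}
{\rm(i)} The functions $F(t)=e^{-tT}F$, $F\in\cH^+$, are exactly the conormal gradients of those weak solutions for which $\nabla u\in C^1(\R_+;L^2)$ has an $L^2$ limit at $t=0$ and tends to $0$ as $t\to\infty$. Moreover $\|F^*\|_2\le C\|F\|_2$, where
\[
F^*(x)=\sup_{\rho>0}\Big(\fint_{\rho/4}^{7\rho/4}\fint_{|y-x|<2\sqrt d\rho}|F(t)(y)|^2\dd y\dd t\Big)^{1/2}.
\]
{\rm(ii)} For $-1\le s\le0$ and $F\in\cH\cap\dot H^s$ we have $\|g(T)F\|_{\dot H^s}\le C\|g\|_\infty\|F\|_{\dot H^s}$. For $F\in\cH^+\cap\dot H^{-1/2}$,
\begin{equation}\label{energy}
\int_0^\infty\|e^{-tT}F\|_2^2\dd t\simeq\|F\|^2_{\dot H^{-1/2}}\simeq\|F'\|^2_{\dot H^{-1/2}}.
\end{equation}
\end{prop}

The known Rellich estimates that we shall use are the following.

\begin{prop}[{\cite[Section 4]{AAM}, \cite[Theorem 6.4]{AMM}}]\label{prop.models}
Let $A$ be $K$-elliptic and $F\in\cH_A^+$.

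\noindent{\rm(i)} If $A$ is constant, Hermitian or of block type, then $\|F\|_2\simeq\|F'\|_2\simeq\|F_{d+1}\|_2$.

\noindent{\rm(ii)} If $\br_1=0$, then $\|F\|_2\simeq\|F'\|_2$.
\end{prop}

We add two observations. First, by Proposition \ref{prop.sol}(i), the estimate $\|F\|_2\simeq\|F'\|_2$ passes from one $K$-elliptic matrix to any other with the same weak solutions. Second,
\begin{equation}\label{oblique}
\|F\|_2\simeq\|F_{d+1}+\br_1\cdot F'\|_2\qquad\text{if $A$ is constant and $F\in\cH^+_A$.}
\end{equation}
Indeed, $\hat F(\xi)$ is then a multiple of $(\xi,b\mu+\br_2\cdot\xi)$, where $\mu$ is the root of $b\mu^2+\mu(\br_1+\br_2)\cdot\xi+\langle A'\xi,\xi\rangle=0$ in the upper half-plane. We have $|\mu|\le C|\xi|$ and $b\mu+(\br_1+\br_2)\cdot\xi=-\langle A'\xi,\xi\rangle/\mu$, which gives \eqref{oblique}.

\section{Analysis of Poisson operator with rough coefficients}

\subsection{Dependence of spectral projections on coefficients in $L^m(\R^d)$}\label{sec.lip}

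Let $A_1,A_2$ be $K$-elliptic. The associated objects carry the index $1$ or $2$. The harmonic analysis that we need is contained in the next lemma, which is proved in Appendix \ref{app.para}.

\begin{lem}\label{lem.para}
Let $2<p<q_0$ and $1/m=1/2-1/p$. For every matrix function $Y\in L^m\cap L^\infty$,
\[
\tn{\sS^1_tY\sR^2_tF}_2\le C\|Y\|_m\|F\|_p,\qquad F\in\cH\cap L^p.
\]
\end{lem}

\begin{thm}\label{thm.lip}
With $p,m$ as above, $\|(\chi_1^+-\chi_2^+)F\|_2\le C\|A_1-A_2\|_m\|F\|_p$ for $F\in L^2\cap L^p$.
\end{thm}

\begin{proof}
Put $Y=1-B_1^{-1}B_2$, so that $|Y|\le C|A_1-A_2|$. We may assume $Y\in L^m$.

First let $F\in\cH_2^+\cap L^p$. Set $U(t)=e^{-tT_2}F$ and $V(t)=e^{tT_1}\chi_1^-$, and denote $t$-derivatives by dots. Since $T_2U=T_1B_1^{-1}B_2U$, we have $\partial_t(VU)=\dot VYU$. Hence
\[
\partial_t\big(VU-t\dot VYU\big)=-t\ddot VYU-t\dot VY\dot U.
\]
The operators $t\dot V(t)$ are uniformly bounded and tend strongly to $0$ as $t\to0$. So the bracket tends to $\chi_1^-F$ as $t\to0$ and to $0$ as $t\to\infty$, and
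\[
\chi_1^-F=\int_0^\infty\Big(\psi_1(tT_1)\sS_t^1YU(t)+\psi_2(tT_1)Y\,t\dot U(t)\Big)\frac{\dd t}{t}.
\]
Here $\psi_1,\psi_2\in\Psi$ equal $z(1+z^2)e^z$ and $ze^z$ on $-\Sigma_\omega$, and vanish on $\Sigma_\omega$. Both $U(t)-\sR_t^2F$ and $t\dot U(t)$ have the form $\psi(tT_2)F$ with $\psi\in\Psi$. Proposition \ref{prop.calc}(ii), H\"older's inequality and Lemma \ref{lem.para} therefore give
\[
\|\chi_1^-F\|_2\le C\tn{\sS_t^1Y\sR_t^2F}_2+C\|Y\|_m\big(\tn{U(t)-\sR^2_tF}_p+\tn{t\dot U(t)}_p\big)\le C\|Y\|_m\|F\|_p.
\]
Exchanging the two sectors gives the same bound for $\chi_1^+F$ when $F\in\cH_2^-\cap L^p$.

For general $F\in L^2\cap L^p$ put $G=(1-\chi_2^+-\chi_2^-)F\in\ker T_2$. Then $B_1^{-1}B_2G\in\ker T_1$, so $\chi_1^+G=\chi_1^+YG$, and
\[
(\chi_1^+-\chi_2^+)F=\chi_1^+\chi_2^-F-\chi_1^-\chi_2^+F+\chi_1^+YG.
\]
As $\chi_2^\pm$ are bounded in $L^p$, each term has $L^2$ norm at most $C\|Y\|_m\|F\|_p$.
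\end{proof}

\begin{cor}\label{cor.lip}
For each $q\in(2,q_0]$ there are $q'<p_0<p_1<2$ such that, with $\theta=1/p_0-1/p_1$,
\[
\|(\chi_1^+-\chi_2^+)F\|_{p_0}\le C\|A_1-A_2\|_1^\theta\,\|F\|_{p_1}.
\]
\end{cor}

\begin{proof}
We have $\|A_1-A_2\|_m\le C\|A_1-A_2\|_1^{1/m}$. Interpolate Theorem \ref{thm.lip} with the boundedness of $\chi_1^+-\chi_2^+$ in $L^{q'}$, taking $\frac1{p_0}=\frac{1-\vartheta}{q'}+\frac\vartheta2$ and $\frac1{p_1}=\frac{1-\vartheta}{q'}+\frac\vartheta p$ with $\vartheta>0$ small. Then $\theta=\vartheta/m$.
\end{proof}

\subsection{Localization of Rellich estimates}\label{sec.loc}

To treat several boundary conditions at once, we describe them by a matrix function $N(x)$ acting on $\C^{d+1}$. We call $(M,N_M)$ a \emph{$K$-Rellich pair} if $M$ is $K$-elliptic, $|N_M|\le K$, and $\|G\|_2\le K\|N_MG\|_2$ for all $G\in\cH_M^+$.

\begin{thm}\label{thm.loc}
For each $K\ge1$ there is $\varepsilon_0=\varepsilon_0(d,K)>0$ with the following property. Let $A$ be $K$-elliptic and $|N|\le K$. Suppose that for every cube $Q$ with $\ell(Q)\le3$ there is a $K$-Rellich pair $(M,N_M)$ such that $\fint_Q(|A-M|+|N-N_M|)\le\varepsilon_0$. Then
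\begin{equation}\label{rellich}
\|F\|_2^2\le C\|NF\|_2^2+C\int_0^1\|e^{-tT}F\|_2^2\dd t,\qquad F\in\cH_A^+.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: a left inverse.} For a $K$-Rellich pair put $\mathcal JG=(N_MG,(1-\chi_M^+)G)$, $G\in L^2$. Applying the definition to $\chi_M^+G$ gives $\|G\|_2\le C\|\mathcal JG\|_2$. So there are $c,c'>0$, depending only on $d$ and $K$, such that $\mathcal U=1-c\mathcal J^*\mathcal J$ has norm at most $1-2c'$ in $L^2$. It is also bounded in $L^{q_0}$ and $L^{q_0'}$. By the Riesz--Thorin theorem there is $q=q(d,K)\in(2,q_0]$ such that its norm in $L^p$ is at most $1-c'$ for $p\in[q',q]$. Thus $\mathcal L=c\sum_{k\ge0}\mathcal U^k\mathcal J^*$ is bounded in these spaces, and $\mathcal L\mathcal J=1$.

We decrease $q$ so that $d/q'-d/q<1$ and Meyers' interior reverse H\"older inequality \cite{Me} for gradients of solutions holds with exponent $q$. Take $p_0,p_1,\theta$ from Corollary \ref{cor.lip}.

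\emph{Step 2: decomposition on a cube.} Fix $F\in\cH_A^+$ and put
\[
F(t)=e^{-tT}F,\qquad\delta=\varepsilon_0^\theta,\qquad h=|F|+F^*+\delta^{-1}|NF|,\qquad a(Q)=\Big(\fint_{3Q}h^{p_1}\Big)^{1/p_1}.
\]
We claim that on each dyadic cube $Q$ with $\ell=\ell(Q)\le1$ we can write $F=F_1+F_2$, where
\begin{equation}\label{decomp}
\begin{gathered}
\|F_1\|_{p_0}\le C\delta\,a(Q)|Q|^{1/p_0},\qquad\|F_2\|_q\le Ca(Q)|Q|^{1/q},\\
\|F_2\|_2^2\le\frac C\ell\int_0^\ell\!\int_{3Q}|F(t)|^2\dd x\dd t.
\end{gathered}
\end{equation}
Let $(M,N_M)$ be the pair given for $3Q$. Let $\tilde A$ equal $A$ on $3Q$ and $M$ elsewhere, and mark the associated objects with a tilde. Choose $\varphi\in C_0^\infty(3Q)$ with $\varphi=1$ on $Q$, and a smooth $\eta(t)$ with $\eta(0)=1$ and $\eta(t)=0$ for $t\ge\ell$, both with first derivatives bounded by $C/\ell$. Since $\tilde B=B$ on $3Q$, the function $G(t)=\eta(t)\varphi F(t)$ satisfies
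\[
\partial_tG+\tilde TG=H(t):=\dot\eta\varphi F(t)+\eta[D,\varphi]BF(t),\qquad|H(t)|\le C\ell^{-1}1_{3Q}|F(t)|.
\]
The operators $V(t)=1-\tilde\chi^+-\tilde\chi^-+e^{t\tilde T}\tilde\chi^-$ are uniformly bounded in $L^2$ and $L^q$, and $\partial_t(VG)=VH$. Therefore $Z:=(1-\tilde\chi^+)(\varphi F)=-\int_0^\ell V(t)H(t)\dd t$, and
\begin{equation}\label{Z}
\|Z\|_p\le\frac C\ell\int_0^\ell\|F(t)\|_{L^p(3Q)}\dd t,\qquad p=2,\,q.
\end{equation}
Now $\varphi F=\mathcal L\mathcal J(\varphi F)=F_1+F_2$, where
\[
F_1=\mathcal L\big(\varphi NF+(N_M-N)\varphi F,\ (\tilde\chi^+-\chi_M^+)(\varphi F)\big),\qquad F_2=\mathcal L(0,Z).
\]
We have $|NF|\le\delta h$ and $\|\tilde A-M\|_1+\|N-N_M\|_{L^1(3Q)}\le\varepsilon_0|3Q|$. So H\"older's inequality and Corollary \ref{cor.lip} give the first bound in \eqref{decomp}. The third follows from \eqref{Z}.

For the second, let $\rho=2^{-k}\ell$, $k\ge0$, and divide $3Q$ into dyadic cubes $J$ of side $\rho$. By Meyers' inequality, the $L^q$ mean of $F(t)$ over $J\times(\rho/2,\rho)$ is at most $C\inf_JF^*$. Since $p_1<q$,
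\[
\int_{\rho/2}^\rho\|F(t)\|_{L^q(3Q)}\dd t\le C\rho^{1+d/q}\Big(\sum_J\inf_J(F^*)^{p_1}\Big)^{1/p_1}\le C\rho^{1+d/q-d/p_1}\|h\|_{L^{p_1}(3Q)}.
\]
The exponent of $\rho$ is positive. Summing over $k$ and using \eqref{Z} proves the claim.

\emph{Step 3: level sets.} Let $L\ge1$ and $\lambda>0$. Consider the maximal cubes among the dyadic $Q$ with $\ell(Q)\le1$ and $a(Q)>\lambda$. They cover $\{|F|>L\lambda\}$ up to a null set, and they lie in $\{\cM_{p_1}h>\lambda\}$. If such a cube has $\ell(Q)<1$, comparison with its parent gives $a(Q)\le C\lambda$. Then \eqref{decomp} and Chebyshev's inequality yield
\[
|Q\cap\{|F|>L\lambda\}|\le C(\delta^{p_0}+L^{-q})|Q|.
\]
A unit cube $Q$ is selected only when $\lambda<a(Q)$. For it, \eqref{decomp} and $p_0<2$ give
\[
\int_0^{a(Q)}|Q\cap\{|F|>L\lambda\}|\,\lambda\dd\lambda\le C\delta^{p_0}a(Q)^2+C\int_0^1\!\int_{3Q}|F(t)|^2\dd x\dd t.
\]
Since $p_1<2$, both $\|\cM_{p_1}h\|_2^2$ and $\sum_{\ell(Q)=1}a(Q)^2$ are at most $C\|h\|_2^2$. We sum over the cubes, integrate against $\lambda\dd\lambda$, and use $\|F^*\|_2\le C\|F\|_2$. The result is
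\[
L^{-2}\|F\|_2^2\le C(\delta^{p_0}+L^{-q})\big(\|F\|_2^2+\delta^{-2}\|NF\|_2^2\big)+C\int_0^1\|F(t)\|_2^2\dd t,
\]
with $C$ independent of $L$ and $\delta$. As $q>2$, we can choose first $L$ and then $\varepsilon_0$ so that $C(\delta^{p_0}+L^{-q})\le L^{-2}/2$. This proves \eqref{rellich}.
\end{proof}

\subsection{Domain of Poisson operator in $L^2(\R^d)$}\label{sec.L2}

In this section $A$ satisfies the hypothesis of Theorem \ref{thm.1} with $R=9$, and constants depend only on $d,\nu_1,\nu_2$. The same hypothesis then holds for $A^*$ and for
\[
A_\tau=(1-\tau)I+\tau A,\qquad0\le\tau\le1.
\]
To exploit condition (c) we need the following lemma, proved in Appendix \ref{app.div}.

\begin{lem}\label{lem.div}
Let $\br$ be a bounded vector field satisfying \eqref{divsmall} on the cube $3Q$. Then there is a divergence free field $\mathbf v$ on $\R^d$ with $\|\mathbf v\|_\infty\le C_d\|\br\|_\infty$ and $\fint_Q|\br-\mathbf v|\le C_d\,\varepsilon$.
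\end{lem}

\begin{lem}\label{lem.model}
Let $\varepsilon\le1$ and $NF=F'$. There is $K=K(d,\nu_1,\nu_2)$ such that every cube $Q$ with $\ell(Q)\le3$ admits a $K$-Rellich pair $(M,N)$ with $\fint_Q|A-M|\le C\varepsilon$.
\end{lem}

\begin{proof}
The cube $3Q$ is $\varepsilon$-good. In case (a) take $M=A_{3Q}$. In case (b) take $M=\frac12(A+A^*+W)$. Here $|W|\le2\nu_2+1$, and $M$ has the same weak solutions as the Hermitian matrix $\frac12(A+A^*)$. In both cases Proposition \ref{prop.models}(i) applies.

In case (c), let $\mathbf v_j$ be given by Lemma \ref{lem.div} for $\br_j$, so that $|\mathbf v_j|\le L:=C_d\nu_2$. Put
\[
G=\{x\in Q\mid|\mathbf v_1-\br_1|+|\mathbf v_2-\br_2|\le\nu_1/2\}.
\]
Let $M$ have off-block vectors $\mathbf v_1,\mathbf v_2$. Let its diagonal blocks be those of $A$ on $G$, and those of $(2L+1)I$ on $\R^d\setminus G$. Since $|Q\setminus G|\le C\varepsilon|Q|$, we have $\fint_Q|A-M|\le C\varepsilon$. As in \cite[Remark 6.7]{AMM}, define $M_0$ by replacing $(\mathbf v_1,\mathbf v_2)$ with $(0,\mathbf v_1+\mathbf v_2)$. By (c), both $M$ and $M_0$ are elliptic with lower bound $\nu_1/2$. They have the same weak solutions, because
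\[
\iint(M-M_0)\nabla u\cdot\nabla\phi=-\iint\mathbf v_1\cdot\nabla_x(u\,\partial_t\phi)=0
\]
for $u\in H^1_{loc}(\R^{d+1}_+)$ and $\phi\in C_0^\infty(\R^{d+1}_+)$. Proposition \ref{prop.models}(ii) applies to $M_0$.
\end{proof}

We now fix $\varepsilon$ so small that $C\varepsilon\le\varepsilon_0(d,K)$, where $K$ is taken large enough to cover also all the estimates in Proposition \ref{prop.models}(i) and \eqref{oblique} for matrices satisfying \eqref{ell}. Let $X=\cH\cap\dot H^{-1/2}$ and $X'=\{F'\mid F\in X\}$, both with the norm of $L^2\cap\dot H^{-1/2}$.

\begin{prop}\label{prop.J}
For each $f\in H^1$ there is a unique $Jf\in X\cap\cH_A^+$ with $(Jf)'=\nabla_xf$. It satisfies $\|Jf\|_2\le C\|f\|_{H^1}$ and
\begin{equation}\label{rep}
Jf=(\nabla_xf,-\Lambda_\cA f),\qquad E_\cA(t)f=f+\int_0^t(Be^{-\rho T}Jf)_{d+1}\dd\rho,\qquad JE_\cA(t)f=e^{-tT}Jf.
\end{equation}
Moreover, $\Lambda_{\cA_\tau}:H^1\to L^2$ is norm continuous in $\tau\in[0,1]$.
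\end{prop}

\begin{proof}
Write $\chi_\tau=\chi^+_{A_\tau}$ and $NF=F'$. Lemma \ref{lem.model}, Theorem \ref{thm.loc} and \eqref{energy} give
\begin{equation}\label{lower}
\|F\|_X\le C\|NF\|_{X'},\qquad F\in\chi_\tau X,\quad0\le\tau\le1.
\end{equation}
Interpolating Proposition \ref{prop.calc}(iv) with the case $s=-1$ of Proposition \ref{prop.sol}(ii), we get $\|\chi_\tau-\chi_{\tau'}\|_{X\to X}\le C|\tau-\tau'|^{1/2}$.

Suppose that $N:\chi_\tau X\to X'$ is onto, as it is for $\tau=0$. By \eqref{lower} and a Neumann series, $N\chi_{\tau'}:\chi_\tau X\to X'$ is invertible for $|\tau'-\tau|\le c$, with $c>0$ independent of $\tau$. Hence $N:\chi_{\tau'}X\to X'$ is bijective, and its inverse $\chi_{\tau'}(N\chi_{\tau'}|_{\chi_\tau X})^{-1}$ is continuous in $\tau'$. After finitely many steps we reach $\tau=1$. Since $\nabla_x$ maps $H^1$ boundedly into $X'$, this defines $J$.

Let $F(t)=e^{-tT}Jf$ and $u(t)=f+\int_0^t(BF(\rho))_{d+1}\dd\rho$. From $\partial_tF'=\nabla_x(BF)_{d+1}$ we get $\nabla_xu(t)=F(t)'$. So $F(t)$ is the conormal gradient of $u$. Thus $u$ is a solution with trace $f$, and it has finite energy by \eqref{energy}. Hence $u=E_\cA f$. Green's formula gives $\Lambda_\cA f=-(Jf)_{d+1}$, and uniqueness gives the last identity in \eqref{rep}.
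\end{proof}

\begin{prop}\label{prop.L2}
The Poisson semigroup extends to a strongly continuous analytic semigroup in $L^2$, and $D_{L^2}(\cP_\cA)=H^1$. We have
\begin{equation}\label{L2est}
\|E_\cA(t)\|\le C(1+|t|),\qquad\|(1+\cP_\cA)f\|_2\simeq\|f\|_{H^1},\qquad\|\phi(1+\cP_\cA)\|\le C_{\omega'}\|\phi\|_\infty
\end{equation}
for $|\arg t|<\pi/2-\omega$, $f\in H^1$, and $\phi$ bounded and holomorphic on $\Sigma_{\omega'}$, $\omega'>\omega$.
\end{prop}

\begin{proof}
For $f,k\in H^1$ we have $\langle\Lambda_\cA f,k\rangle=\langle f,\Lambda_{\cA^*}k\rangle$. So Proposition \ref{prop.J} for $A^*$ gives $\|Jf\|_{H^{-1}}\le C\|f\|_2$. Put $G=(1-\Delta_x)^{-1}Jf$. As $D^2=-\Delta_x$ on $\cH$, we have $Jf=G+T(B^{-1}DG)$ with $\|G\|_2+\|DG\|_2\le C\|f\|_2$. Hence, for $g$ holomorphic on $\Sigma_\omega$ and zero on $-\Sigma_\omega$,
\begin{equation}\label{key}
\|g(T)Jf\|_2\le C\sup_{z\in\Sigma_\omega}(1+|z|)|g(z)|\ \|f\|_2.
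\end{equation}

By \eqref{rep}, $E_\cA(t)f=f+(Bg_t(T)Jf)_{d+1}$ with $g_t(z)=(1-e^{-tz})/z$. This expression is holomorphic for $|\arg t|<\pi/2-\omega$, where $|g_t(z)|\le\min(|t|,2/|z|)$. So \eqref{key} gives the first bound in \eqref{L2est}. Also $\|E_\cA(t)f-f\|_2\le C|t|\|f\|_{H^1}$. By density we obtain a strongly continuous analytic semigroup in $L^2$.

Formula \eqref{rep} shows that $H^1\subset D_{L^2}(\cP_\cA)$, with
\begin{equation}\label{P}
\cP_\cA f=-(BJf)_{d+1}=b^{-1}(\Lambda_\cA f+\br_2\cdot\nabla_xf).
\end{equation}
Let $f_t=E_\cA(t)f$, $t>0$. Then $\nabla_x\cP_\cA f_t=(TJf_t)'$ and $TJf_t\in X\cap\cH^+$. Thus $\cP_\cA f_t\in H^1$ and
\begin{equation}\label{intertwine}
J\cP_\cA f_t=TJf_t.
\end{equation}
Apply \eqref{key} with $g(z)=(1+z)^{-1}$ to $(1+\cP_\cA)f_t$ and let $t\to0$. This gives $\|Jf\|_2\le C\|(1+\cP_\cA)f\|_2$. The first bound in \eqref{L2est} gives $\|(1+\cP_\cA)^{-1}\|\le C$, and the second assertion of \eqref{L2est} follows. The space $H^1$ is dense and invariant under the semigroup, so it is a core. It is complete in the graph norm, so it is the whole domain.

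Finally, Laplace transformation and analytic continuation give
\[
(\lambda+\cP_\cA)^{-1}f=\lambda^{-1}f+\lambda^{-1}\big(B(\lambda+T|_{\cH^+})^{-1}Jf\big)_{d+1},\qquad-\lambda\notin\overline{\Sigma_\omega}.
\]
It suffices to treat $\phi$ with power decay at $0$ and $\infty$. For such $\phi$ the Cauchy integral yields
\[
\phi(1+\cP_\cA)f=\phi(1)f+(Bg(T)Jf)_{d+1},\qquad g(z)=\frac{\phi(1)-\phi(1+z)}{z}.
\]
By Cauchy's estimate near $1$, we have $(1+|z|)|g(z)|\le C\|\phi\|_\infty$ on $\Sigma_\omega$. Now \eqref{key} gives the last bound.
\end{proof}

\subsection{Domain of Poisson operator in $H^s(\R^d)$}\label{sec.Hs}

\begin{prop}\label{prop.Hs}
Under the assumptions of Theorem \ref{thm.2}, the identity \eqref{domHs} holds with equivalent norms.
\end{prop}

\begin{proof}
Let $\delta>0$ be small. We may assume that $R=9$ and
\begin{equation}\label{small}
\|\sigma\|_{C^\alpha}\le\delta,\qquad\|Vg\|_2\le\delta\|g\|_{H^1}.
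\end{equation}
To see this, first split $V$ so that its $L^p$ part is small. Replace $A$ by $A(\kappa\,\cdot)$ with $\kappa$ small, which does not affect the assertion. Then $V$ and $\sigma$ become $\kappa V(\kappa\,\cdot)$ and $\sigma(\kappa\,\cdot)$, and the $L^p$ part does not grow since $p\ge d$. Finally subtract from $\sigma$ its mollification at scale $1$, and add the divergence of the mollification to $V$. Sobolev's inequality then gives \eqref{small}. The constants of Section \ref{sec.L2} do not depend on $\kappa$.

Define $Z_0:L^2\to H^{-1}$ by $\langle Z_0g,k\rangle=\langle bg,(1+\cP_{\cA^*})k\rangle$, $k\in H^1$. By Proposition \ref{prop.L2} it is an isomorphism with $\|Z_0^{-1}\|\le C$. By \eqref{P} for $A^*$,
\[
Z_0g=bg+\Lambda_\cA g-\nabla_x\cdot(\br_1g),
\]
where $\Lambda_\cA:L^2\to H^{-1}$ is defined by duality. The last component of \eqref{intertwine} reads $-\Lambda_\cA\cP_\cA f_t=\nabla_x\cdot(A'\nabla_xf_t-\br_1\cP_\cA f_t)$. Letting $t\to0$, we recover the factorization of \cite{MM1,MM2} in the form
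\[
Z_0\cP_\cA f=\cA'f+b\cP_\cA f,\qquad f\in H^1.
\]
Now $D_{H^s}(\cP_\cA)=\{f\in H^1\mid\cP_\cA f\in H^s\}$ and $b\cP_\cA f\in L^2\subset H^{s-1}$. So it suffices to show that $Z_0$ restricts to an isomorphism $H^s\to H^{s-1}$.

Put $Zg=Z_0g+\nabla_x\cdot(\sigma g)$. For small $\delta$, this is an isomorphism $L^2\to H^{-1}$ with $\|Z^{-1}\|\le C$. For $g\in H^1$,
\[
Zg=(\Lambda_\cA-\br_1\cdot\nabla_x)g+bg+\sigma\cdot\nabla_xg-Vg\in L^2.
\]
By (a) and \eqref{oblique}, Theorem \ref{thm.loc} applies with $NF=F_{d+1}+\br_1\cdot F'$, $M=A_Q$ and $N_M=N_Q$. Taking $F=Jg$ and using \eqref{energy} and \eqref{small}, we obtain
\[
\|\nabla_xg\|_2\le C\|Zg\|_2+C\delta\|g\|_{H^1}+C\|g\|_{H^{1/2}}.
\]
We have $\|g\|_{H^{1/2}}^2\le\|g\|_2\|g\|_{H^1}$ and $\|g\|_2\le C\|Zg\|_{H^{-1}}$. Hence $\|g\|_{H^1}\le C\|Zg\|_2$ for small $\delta$.

The same estimate holds uniformly for the operators built from $(A_\tau,\tau V,\tau\sigma)$. As maps $H^1\to L^2$ they are norm continuous in $\tau$ by Proposition \ref{prop.J}, and for $\tau=0$ the operator is $1+(-\Delta_x)^{1/2}$. By the method of continuity, $Z:H^1\to L^2$ is an isomorphism. By interpolation so is $Z:H^s\to H^{s-1}$, with bounds independent of $\delta$. If $s=1$, then $Z_0=Z$. If $s<1$, then $C^\alpha$ functions are multipliers of $H^s$, so $\|Z-Z_0\|_{H^s\to H^{s-1}}\le C_{s,\alpha}\delta$. A Neumann series finishes the proof.
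\end{proof}

\subsection{Proof of Theorems \ref{thm.1}, \ref{thm.2}, and \ref{thm.3}}\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{thm.1}]
The Poisson operator of $A(\kappa\,\cdot)$ is conjugate to $\kappa\cP_\cA$ by a dilation. So we may assume $R=9$, and (i) is Proposition \ref{prop.L2}. The bounded $H^\infty$ calculus gives $D_{L^2}((1+\cP_\cA)^s)=[L^2,H^1]_s=H^s$ \cite[Section 6.6]{Ha}. Thus $(1+\cP_\cA)^s:H^s\to L^2$ is an isomorphism commuting with the semigroup, and (ii) follows from (i).

In case (iii), \eqref{L2est} holds for $A(\kappa\,\cdot)$ for every $\kappa>0$. That is,
\[
\|E_\cA(t)\|\le C(1+|t|/\kappa),\qquad\|(\kappa^{-1}+\cP_\cA)f\|_2\simeq\kappa^{-1}\|f\|_2+\|\nabla_xf\|_2,
\]
and $\|\phi(\kappa^{-1}+\cP_\cA)\|\le C\|\phi\|_\infty$. Let $\kappa\to\infty$, taking $\phi$ with power decay at $0$ and $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
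By Proposition \ref{prop.Hs}, only the last sentence remains, and this is standard regularity theory for $\cA'$. Put $g=(1+\cA')f$.

If $\nabla_xA'\in L^p+L^\infty$, then $\||\nabla_xA'|\nabla_xf\|_2\le\delta\|f\|_{H^2}+C_\delta\|f\|_{H^1}$ for every $\delta>0$, uniformly under mollification of $A'$. Differentiating the equation with mollified coefficients and passing to the limit shows that $1+\cA':H^2\to L^2$ is an isomorphism. Interpolate this with the isomorphism $H^1\to H^{-1}$.

If $A'\in C^\alpha$ and $0<s<\alpha$, then $\cA'$ maps $H^{1+s}$ into $H^{s-1}$. Conversely,
\[
\|f(\cdot+y)-f\|_{H^1}\le C\|g(\cdot+y)-g\|_{H^{-1}}+C|y|^\alpha\|f\|_{H^1}.
\]
Squaring and integrating against $|y|^{-d-2s}\dd y$ over $|y|<1$ gives $\|f\|_{H^{1+s}}\le C\|g\|_{H^{s-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}]
Assume $R=9$. On each cube with $\ell(Q)\le3$, the matrix $A$ is $\varepsilon$-close in mean to $A_Q$, to $\frac12(A+A^*)$, or to its own block diagonal part. The same is true of $A_\tau$. By Proposition \ref{prop.models}(i), Theorem \ref{thm.loc} applies to $A_\tau$ both with $NF=F'$ and with $NF=F_{d+1}$. The first choice gives \eqref{lower}, and hence Proposition \ref{prop.J}. The second then gives
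\[
\|\nabla_xf\|_2\le C\|\Lambda_{\cA_\tau}f\|_2+C\|f\|_{H^{1/2}},\qquad f\in H^1.
\]
By accretivity $\|f\|_2\le\|(1+\Lambda_{\cA_\tau})f\|_2$, so $\|f\|_{H^1}\le C\|(1+\Lambda_{\cA_\tau})f\|_2$. By the method of continuity, $1+\Lambda_\cA$ maps $H^1$ onto $L^2$. It is injective on $D_{L^2}(\Lambda_\cA)\supset H^1$, so the two spaces coincide. As $\Lambda_\cA$ comes from a closed sectorial form, its semigroup is strongly continuous and analytic in $L^2$. The same then holds in its domain $H^1$, and in $H^s$ by interpolation.
\end{proof}

\appendix
\section{Appendix}

\subsection{Remark on uniformity of constants}\label{app.unif}

We have used that $q_0$ and the constants in Propositions \ref{prop.calc} and \ref{prop.models}(ii) depend only on $d$ and $K$. The references do not always record this, so we note that it is automatic.

Let $\mathcal C$ be the class of all $K$-elliptic matrices, or of those with $\br_1=0$. Take a sequence $(A_n)$ that is dense in $\mathcal C$ for the $L^1_{loc}$ topology, with each term repeated infinitely often. Let $A_\infty\in\mathcal C$ equal $A_n(\cdot-x_n)$ on disjoint balls $\{|x-x_n|<n\}$, and $I$ elsewhere. Every $A\in\mathcal C$ is the a.e.\ limit of a sequence of translates of $A_\infty$. For the operators $T_k=DB_k$ of these translates,
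\[
(z-T_k)^{-1}-(z-T)^{-1}=T_k(z-T_k)^{-1}B_k^{-1}(B_k-B)(z-T)^{-1}\longrightarrow0
\]
strongly in $L^2$. Hence $\psi(T_k)\to\psi(T)$ strongly for $\psi\in\Psi$. By Fatou's lemma, the $L^p$ bounds for $\psi(T)$ and the $L^p(\ell^2)$ bounds for the resolvents pass from $A_\infty$ to $A$ with the same constants. These are the $H^\infty$ calculus and $R$-bisectoriality bounds. The Rellich estimate also passes to $A$, since the vectors $\psi(T)G$ with $\psi=0$ on $-\Sigma_\omega$ are dense in $\cH_A^+$.

\subsection{Proof of Lemma \ref{lem.para}}\label{app.para}

We follow the scheme of the solution of the Kato problem \cite{AHLMT,AKM}, namely a principal part approximation and a stopping time argument with adapted test functions. The additional point is to keep track of the local size of $Y$, which enters the Carleson estimate as a weight.

Put $\Theta_t=\sS^1_tY\sR^2_t$. Let $Q(x,t)$ be the dyadic cube containing $x$ whose side length lies in $[t,2t)$, and let $\E_tF(x)=F_{Q(x,t)}$. Fix $\tilde p\in(p,q_0)$, and define $m_0<\tilde m<m$ by $1/m_0=1/2-1/q_0$ and $1/\tilde m=1/2-1/\tilde p$.

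\medskip
\emph{Step 1: a local bound.} Let $Q=Q(x,t)$ and $Q_k=Q+\ell(Q)k$, $k\in\mathbb Z^d$. Suppose $|f(y)|\le(1+|x-y|/t)^{d+1}$. By Proposition \ref{prop.calc}(iii), the series $\sR_t^2f=\sum_k\sR_t^2(1_{Q_k}f)$ converges in $L^{q_0}_{loc}$, and its $L^{q_0}$ mean over $Q_k$ is at most $C(1+|k|)^{d+1}$. H\"older's inequality and the off-diagonal bounds for $\sS_t^1$ give, for every $n$,
\begin{equation}\label{local}
\Big(\fint_Q|\Theta_tf|^2\Big)^{1/2}\le C_n\sum_k(1+|k|)^{-n}\Big(\fint_{Q_k}|Y|^{m_0}\Big)^{1/m_0}.
\end{equation}
For large $n$ the right-hand side is at most $C\cM_{m_0}Y(x)$. In particular, we can define a matrix $\gamma_t(y)$ by $\gamma_t(y)\xi=(\Theta_t\xi)(y)$ for constant vectors $\xi\in\C^{d+1}$.

\medskip
\emph{Step 2: the principal part.} We claim that
\begin{equation}\label{ppa}
\tn{\Theta_tF-\gamma_t\E_tF}_2\le C\|Y\|_m\|F\|_p,\qquad F\in\cH\cap L^p.
\end{equation}
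Take an even $\phi\in C_0^\infty$ with integral $1$, and put $\phi_t=t^{-d}\phi(\cdot/t)$ and $\Phi_tF=\phi_t*\phi_t*F$. For $F\in\cH$ we have $(1-\Phi_t)F=tD\,\Xi_tF$, where $\Xi_t=(1-\Phi_t)(-t^2\Delta_x)^{-1}tD$. Littlewood--Paley theory gives $\tn{\Xi_tF}_p\le C\|F\|_p$. Since $\sR_t^2tD=\sS_t^2B_2^{-1}$, H\"older's inequality and Proposition \ref{prop.calc}(ii) yield
\[
\tn{\Theta_t(1-\Phi_t)F}_2\le C\|Y\|_m\tn{\sS_t^2B_2^{-1}\Xi_tF}_p\le C\|Y\|_m\|F\|_p.
\]
Next, the mean value theorem gives
\[
|\Phi_tF(y)-\E_tF(x)|\le C(1+|x-y|/t)^{d+1}g_t(x),\qquad g_t=\cM(t\nabla_x\phi_t*F)+|(\Phi_t-\E_t)F|.
\]
On $Q=Q(x,t)$ we have $\Theta_t\Phi_tF-\gamma_t\E_tF=\Theta_t(\Phi_tF-F_Q)$. By Step 1, its $L^2$ mean over $Q$ is at most $Cg_t(x)\cM_{m_0}Y(x)$, for every $x\in Q$. Therefore
\[
\tn{\Theta_t\Phi_tF-\gamma_t\E_tF}_2\le C\tn{g_t\,\cM_{m_0}Y}_2\le C\|Y\|_m\tn{g_t}_p.
\]
Finally $\tn{g_t}_p\le C\|F\|_p$, by the Fefferman--Stein inequality, Littlewood--Paley theory, and the standard square function estimate for $\Phi_t-\E_t$ (see \cite[Section 3]{JSW}). This proves \eqref{ppa}. The same proof applies to the exponents $(\tilde p,\tilde m)$.

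\medskip
\emph{Step 3: test functions.} Put $w=(\cM_{\tilde m}Y)^2$, and $\hat J=J\times(0,\ell(J)]$ for a dyadic cube $J$. Given $J$ and a unit vector $\xi\in\C^{d+1}$, we construct $\beta$ such that
\begin{equation}\label{test}
\re\langle\beta_J,\xi\rangle\ge\frac34,\qquad\|\beta\|_2^2\le C|J|,\qquad\iint_{\hat J}|\gamma_t\E_t\beta|^2\frac{\dd x\dd t}{t}\le C|J|\inf_Jw.
\end{equation}
Write $\ell=\ell(J)$. Choose an affine map $l$ that vanishes at the center of $J$ and has $Dl=\xi$ and $|\nabla_xl|\le C$. Let $v=D(\varphi l)$, where $\varphi\in C_0^\infty(3J)$ is a standard cutoff equal to $1$ on $J$. Then $v\in\cH$, $v=\xi$ on $J$, and $|v|\le C1_{3J}$. Put $\beta=\sR^2_{\kappa\ell}v\in\cH$, with $\kappa$ small.

We have $\beta-v=Dz$ with $z=-\kappa\ell B_2\sS^2_{\kappa\ell}v$. So $\|z\|_2\le C\kappa\ell|J|^{1/2}$ and $\|Dz\|_2\le C|J|^{1/2}$. Take a cutoff $\zeta\in C_0^\infty(J)$ that equals $1$ at distance more than $\kappa^{1/2}\ell$ from $\partial J$. Integration by parts in $\int\zeta Dz$, and the Cauchy--Schwarz inequality in $\int_J(1-\zeta)Dz$, give $|\beta_J-\xi|\le C\kappa^{1/4}$. We fix $\kappa$ so that this is at most $1/4$. The first two properties in \eqref{test} now hold. Since $(1-\sR_t^2)\beta=\frac{t}{\kappa\ell}\sS_t^2\sS^2_{\kappa\ell}v$, we also have
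\[
\|\beta\|_{\tilde p}\le C|J|^{1/\tilde p},\qquad\|(1-\sR_t^2)\beta\|_{\tilde p}\le C(t/\ell)|J|^{1/\tilde p}.
\]

Split $\gamma_t=\gamma_t^{\rm in}+\gamma_t^{\rm out}$ according to $Y=Y^{\rm in}+Y^{\rm out}$, where $Y^{\rm in}=1_{3J}Y$. By \eqref{ppa} with exponents $(\tilde p,\tilde m)$, and the quadratic estimate for $\sS_t^1$,
\begin{align*}
\int_0^\ell\|\gamma_t^{\rm in}\E_t\beta\|_2^2\frac{\dd t}{t}
&\le C\|Y^{\rm in}\|_{\tilde m}^2\|\beta\|_{\tilde p}^2+C\tn{\sS_t^1Y^{\rm in}\beta}_2^2+C\int_0^\ell\|Y^{\rm in}(1-\sR_t^2)\beta\|_2^2\frac{\dd t}{t}\\
&\le C\|Y^{\rm in}\|_{\tilde m}^2|J|^{2/\tilde p}\le C|J|\inf_Jw.
\end{align*}
For $\gamma_t^{\rm out}$ we use \eqref{local} with $Q=Q(x,t)\subset J$. Only indices with $|k|\ge\ell/\ell(Q)$ occur. For these, $Q_k\cup J$ lies in a cube of side $C|k|\ell(Q)$, so $\fint_{Q_k}|Y|^{m_0}\le C|k|^d\inf_J\cM|Y|^{m_0}$. Hence $\fint_Q|\gamma_t^{\rm out}|^2\le C(t/\ell)^2\inf_Jw$. As $\E_t\beta$ is constant on $Q$ and $\|\E_t\beta\|_2^2\le C|J|$, the last property in \eqref{test} follows.

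\medskip
\emph{Step 4: a weighted Carleson estimate.} Let $\dd\nu=|\gamma_t(x)|^2\dd x\dd t/t$, with the operator norm of $\gamma_t(x)$. We show that for all dyadic cubes $J$,
\begin{equation}\label{carleson}
\nu(\hat J)\le C\int_Jw.
\end{equation}
For $L\ge1$ let $\Gamma_\xi=\{y\in\C^{d+1}\mid\re\langle y,\xi\rangle\ge1/2,\ |y|\le L\}$. With $\beta$ from Step 3, let $J_i$ be the maximal dyadic subcubes of $J$ with $\beta_{J_i}\notin\Gamma_\xi$, and put $G_J=J\setminus\bigcup_iJ_i$. The cubes with $|\beta_{J_i}|>L$ have total measure at most $CL^{-2}|J|$. So
\[
\tfrac34|J|\le\re\int_J\langle\beta,\xi\rangle\le\tfrac12|J|+CL^{-1}|J|+C|J|^{1/2}|G_J|^{1/2}.
\]
We fix $L$, independently of $J$ and $\xi$, so large that this forces $|G_J|\ge c|J|$.

Let $\Omega_\xi$ be the set of $(x,t)$ such that $|\gamma_t(x)y|\ge|\gamma_t(x)|/4$ for all $y\in\Gamma_\xi$. On $\hat J\setminus\bigcup_i\hat J_i$ we have $\E_t\beta(x)\in\Gamma_\xi$. Thus \eqref{test} gives
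\[
\nu\Big(\Omega_\xi\cap\hat J\setminus\bigcup_i\hat J_i\Big)\le C|J|\inf_Jw\le C\int_{G_J}w.
\]
Repeat the construction in each $J_i$, and so on. The sets $G$ obtained in this way are disjoint, and each point of $\hat J$ is covered after finitely many generations. Hence $\nu(\Omega_\xi\cap\hat J)\le C\int_Jw$.

For any matrix $\gamma$ there are unit vectors $e,\xi_0$ with $\gamma^*e=|\gamma|\xi_0$. If $|\xi-\xi_0|\le1/(4L)$ and $y\in\Gamma_\xi$, then $|\gamma y|\ge|\gamma||\langle y,\xi_0\rangle|\ge|\gamma|/4$. So the sets $\Omega_\xi$, with $\xi$ in a finite $1/(4L)$-net of the unit sphere, cover $\R^{d+1}_+$. This proves \eqref{carleson}.

\medskip
\emph{Step 5: conclusion.} The set $\{(x,t)\mid|\E_tF(x)|>\lambda\}$ lies in the union of the boxes $\hat J$ over the maximal dyadic cubes with $|F_J|>\lambda$. By \eqref{carleson}, its $\nu$-measure is at most $C\int_{\{\cM F>\lambda\}}w$. Since $\tilde m<m$,
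\[
\tn{\gamma_t\E_tF}_2^2\le C\int(\cM F)^2(\cM_{\tilde m}Y)^2\le C\|F\|_p^2\|Y\|_m^2.
\]
Together with \eqref{ppa}, this proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem.div}}\label{app.div}

We combine Lipschitz truncation, as in \cite{Zh}, with a duality argument in the spirit of \cite{Bo}. For direct truncation of divergence free fields see \cite{Sc}. We may assume that $\br$ is real. If $d=1$, then \eqref{divsmall} gives $\fint_{3Q}|\br-\br_{3Q}|\le2\varepsilon$, and we take $\mathbf v=\br_{3Q}$.

Let $d\ge2$. We claim that for bounded vector fields $g$ supported in $Q$ and for $\phi\in C_0^\infty(\R^d)$,
\begin{equation}\label{dual}
\Big|\int\br\cdot g\Big|\le C\varepsilon|Q|\,\|g\|_\infty+C\|\br\|_\infty\|g-\nabla_x\phi\|_1.
\end{equation}
Assume $\|g\|_\infty=1$ and put $\delta=\|g-\nabla_x\phi\|_1$. The set $\{\cM(\nabla_x\phi)>2\}$ lies in $\{\cM(g-\nabla_x\phi)>1\}$, so it has measure at most $C\delta$. Outside this set $\phi$ is $C$-Lipschitz. Let $\phi_0$ be a $C$-Lipschitz extension of this restriction to $\R^d$. Then $\|g-\nabla_x\phi_0\|_1\le C\delta$.

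Let $c$ be the mean of $\phi_0$ over the connected set $3Q\setminus Q$, on which $g=0$. Poincar\'e's inequality gives $\|\phi_0-c\|_{L^1(3Q\setminus Q)}\le C\ell(Q)\delta$. Put $\phi_1=\zeta(\phi_0-c)$, where $\zeta\in C_0^\infty(3Q)$ is a standard cutoff equal to $1$ on $Q$. Then $\|\nabla_x\phi_1\|_\infty\le C$ and $\|g-\nabla_x\phi_1\|_1\le C\delta$. By mollification, \eqref{divsmall} applies to $\phi_1$, and \eqref{dual} follows.

By \eqref{dual} and the Hahn--Banach theorem, the functional $(g,g-\nabla_x\phi)\mapsto\int\br\cdot g$ extends to $L^\infty(Q)\times L^1(\R^d)$ in the form $(g,k)\mapsto\lambda(g)+\int\mathbf v\cdot k$, with $\|\lambda\|\le C\varepsilon|Q|$ and $\|\mathbf v\|_\infty\le C\|\br\|_\infty$. Taking $g=0$ shows that $\nabla_x\cdot\mathbf v=0$. Taking $\phi=0$ shows that $\int(\br-\mathbf v)\cdot g=\lambda(g)$, so $\int_Q|\br-\mathbf v|\le C\varepsilon|Q|$.\qed

\end{document}
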